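\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\wt}{\widetilde}
\newcommand{\ep}{\varepsilon}
\newcommand{\bz}{\bar\zeta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Multiple scattering and the common midpoint ambiguity]{Multiple Scattering Resolves the Common Midpoint Ambiguity in Radar Imaging over a Dielectric Ground}
\author{Claude}
\date{Autonomous unpublished manuscript}

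\begin{document}

\begin{abstract}
We study the scattering of scalar waves by a three-dimensional scene above or below a flat dielectric ground, without linearization. Linearized common midpoint data see only the symmetrization of the scene. We prove that, for a generic scene and almost every midpoint, the full data on a planar aperture determine the scene up to one half-turn of the whole scene. We also prove that backscattering data determine every nonzero bounded contrast of one sign, with no smallness or regularity assumption, and we obtain the corresponding result for monostatic and bistatic point sources. The aperture and the frequency band can be arbitrarily small.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns what Synthetic Aperture Radar (SAR) data determine when the scattering is not linearized. A SAR system moves a transmitter and a receiver above a scene and records an echo for each position; see \cite{CB}. In the common midpoint geometry, the two antennas stay opposite each other with respect to a fixed point. Ambartsoumian, Felea, Krishnan, Nolan and Quinto \cite{A1} studied the linearized operator for this geometry, with the antennas on a line. They showed that backprojection adds mirror images of equal strength to each singularity of the scene. Antennas with different speeds are treated in \cite{A2}.

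No processing of the linearized common midpoint data can remove these artifacts, since the data depend only on the symmetrization of the scene. The full data are also unchanged if the whole scene is reflected. However, a wave that scatters twice depends on the relative position of two scatterers. One can therefore ask whether reflection of the whole scene is the only ambiguity in the full data. Our main result says that this is so for generic three-dimensional scenes, when the antennas move in a plane above a dielectric ground. The idea that multiple scattering can help imaging appears, for scattering off a known environment, in \cite{NCDG}.

The problem is nonlinear and formally determined, like the inverse backscattering problem. For that problem in free space there are local and generic results for potentials \cite{ER,S92}. Uniqueness is known for ordered pairs of potentials \cite{S90}, for pairs whose difference is angularly controlled \cite{RU1,RU2}, and for sound speeds close to a constant \cite{SU}. Recently it was shown that the data determine the support of a potential, if the support is convex and the potential has one sign near its boundary \cite{HZZZ}. A computational approach to nonlinear SAR inversion is given in \cite{BGMZ}. We prove that in the presence of a ground, backscattering data determine every nonzero bounded contrast of one sign, among all bounded complex contrasts.

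The ground enters through its Green's function, which contains a term $k^2\log k\,J_k$, where $k$ is the frequency. The free Green's function in $\R^3$ has no such term. The coefficient of $J_k$ can be treated as an independent variable, as is customary for logarithmic resolvent expansions \cite{MS,V}. We send this variable to infinity as $k\to0$. Each rate of growth singles out one level in a sequence of harmonic polynomials orthogonalized with respect to the scene. We then show by induction that the difference of two scenes with equal data annihilates all polynomials. The recovery of harmonic moments from low frequencies is an old idea \cite{LRS}; see \cite{KM,KL} for its recent use with formally determined data.

The results are stated in Section \ref{sec:main}. Sections \ref{sec:prelim} and \ref{sec:op} develop the tools, and Sections \ref{sec:cmp} and \ref{sec:other} contain the uniqueness proofs. The computations with the Green's function are in the appendices.

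\section{Statement of the main results}\label{sec:main}

\subsection{The scattering model}
Write $x=(x',x_3)\in\R^3$ and $z=x_1+ix_2$. The background permittivity $\ep_0(x_3)$ equals $1$ for $x_3>0$ and $\ep_g$ for $x_3<0$. Here $\ep_g>0$ is a known constant and
\[
\mu:=\ep_g-1\neq0 .
\]
The field satisfies
\[
(\Delta+k^2\ep_0+q)u=0,\qquad q(x,k)=k^rV(x,k),
\]
where $r\geq1$ is a fixed integer. A \emph{scene} is a holomorphic map $k\mapsto V(\cdot,k)$ from a complex neighborhood of an interval $[0,k_*]$ into $L^\infty(X)$. The set $X\subset\R^3$ is compact and convex with nonempty interior, and $V$ is zero outside $X$. We put $V_0=V(\cdot,0)$. The main example is a medium with permittivity $\ep(x)$, for which $r=2$ and $V=V_0=\ep-\ep_0$.

For $\operatorname{Im}k>0$ let $G_k$ be the kernel of $(-\Delta-k^2\ep_0)^{-1}$. For $k>0$ we take its boundary value, the outgoing Green's function. All kernels act on $L^2(X)$, and $\ip uv=\int uv\,dx$ is the \emph{bilinear} pairing. The scattering operator is
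\[
T_V(k)=q(1-G_kq)^{-1}.
\]
By Proposition \ref{prop:green} and the analytic Fredholm theorem, it exists for all but finitely many $k\in(0,k_*]$. We omit those values throughout.

Let the antennas be at height $h>0$, with $X\subset\{x_3<h\}$. Their positions are $\gamma_T=(s_T,h)$ and $\gamma_R=(s_R,h)$, where, for $s\in\R^2$, either
\begin{align}
s_T&=m+s,& s_R&=m-s,&&m\in\R^2,\label{cmp}\\
\text{or}\quad s_T&=s,& s_R&=\alpha s+s_0,&&s_0\in\R^2,\ \alpha\in\R\setminus\{0,-1\}.\label{bis}
\end{align}
The first is the common midpoint geometry. The second includes the monostatic and common offset geometries. The data are the scattered field at the receiver,
\[
d_V(s,k)=\ip{G_k(\cdot,\gamma_R)}{T_V(k)G_k(\cdot,\gamma_T)}.
\]

We also consider distant antennas. Let $c_0,c_1$ be the solutions of
\begin{equation}\label{ode}
c''=(\lambda-k^2\ep_0(x_3))c
\end{equation}
with Cauchy data $(1,0)$ and $(0,1)$ at $x_3=0$. They are entire in $(\lambda,k^2)$. For $(\xi,\beta)\in\C^2\times\C$ put
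\[
e_{\xi,\beta}(x)=e^{i\xi\cdot x'}\big(c_0(x_3)+\beta c_1(x_3)\big),\qquad\lambda=\xi\cdot\xi .
\]
A plane wave from above with horizontal direction $\eta$, $|\eta|<1$, produces a background field equal to a nonzero multiple of $e_{\xi,\beta}$, with $\xi=k\eta$ and $\beta=-ik\sqrt{\ep_g-|\eta|^2}$. The root has nonnegative real and imaginary parts. By reciprocity, the backscattering amplitude is a known nonzero multiple of
\[
b_V(\eta,k)=\ip{e_{\xi,\beta}}{T_V(k)e_{\xi,\beta}}.
\]

When we write $d_V=d_{\wt V}$ or $b_V=b_{\wt V}$, we mean equality on $U\times I$. Here $U$ is any nonempty open set of parameters $s$ or $\eta$, and $I\subset(0,k_*)$ is any nonempty open interval.

\subsection{The uniqueness theorems}
Let $E_{ab}$ and $O_{ab}$ be the harmonic polynomials whose Cauchy data on $x_3=0$ are $(z^a\bar z^b,0)$ and $(0,z^a\bar z^b)$, respectively. They are homogeneous of degrees $a+b$ and $a+b+1$. Put
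\[
\Hc_n=\operatorname{span}\{E_{ab},O_{ab}:a+b\leq n\},\qquad\Hc_{-1}=\{0\}.
\]
If the form $\ip{V_0u}v$ is nondegenerate on $\Hc_{n-1}$, let $\Pi_{n-1}$ be the projection onto $\Hc_{n-1}$ that is orthogonal for this form. For $H=E_{ab}$ or $O_{ab}$ with $a+b=n$, we write $H^\perp=H-\Pi_{n-1}H$.

\begin{definition}
We call $V_0$ \emph{definite} if, for some $c\in\C$, the function $\operatorname{Re}(cV_0)$ is nonnegative and not almost everywhere zero. We call $V_0$ \emph{generic} if
\begin{enumerate}[(G1)]
\item the form $\ip{V_0u}v$ is nondegenerate on every $\Hc_n$;
\item $\ip{V_0(z^n)^\perp}{z^n}\neq0$ for every $n\geq0$, where $z^n=E_{n0}$;
\item $\int x_3^2V_0\neq0$, and $\int V_0\int x'x_3^2V_0\neq\int x_3^2V_0\int x'V_0$ in $\C^2$.
\end{enumerate}
\end{definition}

A definite $V_0$ satisfies (G1), as one sees by pairing $H$ with $\bar H$. In both cases $\int V_0\ne0$. For point sources we also assume
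\begin{equation}\label{height}
\int(h^2-x_3^2)V_0\,dx\neq0 .
\end{equation}
This excludes at most one height. It is automatic if $V_0$ is definite and supported in $|x_3|<h$.

Given the midpoint $m$, write $u^\sharp(x)=u(2m-x',x_3)$ for the half-turn about the vertical line through $m$. The half-turn exchanges the antennas in \eqref{cmp}, so $d_{V^\sharp}=d_V$ by reciprocity. We show that there is no other ambiguity.

\begin{theorem}\label{thm:cmp}
Let $V$ be a scene such that $V_0$ is generic and \eqref{height} holds. Then the following is true for every midpoint $m$ outside a countable union of proper algebraic subsets of $\R^2$, which depends only on $V_0$, $h$ and $\ep_g$. If $\wt V$ is any scene supported in $x_3<h$ and $d_{\wt V}=d_V$ in the geometry \eqref{cmp}, then
\[
\wt V=V\quad\text{or}\quad\wt V=V^\sharp .
\]
\end{theorem}

In geometries without this symmetry, a sign condition is enough.

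\begin{theorem}\label{thm:other}
Let $V$ and $\wt V$ be scenes, with $V_0$ definite or generic. Then $\wt V=V$ in each of the following cases:
\begin{enumerate}[(a)]
\item $b_{\wt V}=b_V$;
\item \eqref{height} holds and $d_{\wt V}=d_V$ in the geometry \eqref{bis};
\item \eqref{height} holds, both scenes are supported in $x_1>m_1$, and $d_{\wt V}=d_V$ in the geometry \eqref{cmp}.
\end{enumerate}
\end{theorem}

\begin{remark}
After clearing denominators, each of the countably many conditions in (G1)--(G3) fails only on an algebraic set in finitely many moments of $V_0$. These sets are proper. For (G1) this follows from the definite case. For (G2), the quantity in question is $\int z^{2n}V_0$ plus terms that do not involve this moment. For (G3) it is clear. Hence generic functions form a dense $G_\delta$ in $L^\infty(X)$, in its real subspace, and in its nonnegative cone. On a line through a generic function, all but countably many points are generic.
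\end{remark}

\begin{remark}
Theorem \ref{thm:cmp} is false in the Born approximation. The Born data $\int q\,G_k(\cdot,\gamma_T)G_k(\cdot,\gamma_R)$ depend only on $V+V^\sharp$, so any part of the scene can be turned separately. For frequency-dependent scenes Theorem \ref{thm:other}(a) is also false in that approximation. Indeed, if $\chi\in C_c^\infty(\{x_3<0\})$, then adding $k(\Delta+4k^2\ep_g)\chi$ to $V$ changes neither $V_0$ nor the Born data $\int q\,e_{\xi,\beta}^2$.
\end{remark}

\begin{remark}
A medium with real permittivity $\ep$ and conductivity $\sigma\geq0$ has $q=ik\sigma+k^2(\ep-\ep_0)$. If $\sigma\not\equiv0$, then $r=1$ and $V_0=i\sigma$ is definite. Theorem \ref{thm:other} then determines both coefficients, with no sign condition on $\ep-\ep_0$.
\end{remark}

\begin{remark}
Our scenes have three variables and our apertures have two, whereas \cite{A1} treats a surface scene and a line aperture. The hypothesis $\ep_g\neq1$ is essential to the proofs, which do not settle the backscattering problem in free space. They use analytic continuation, and we make no claim about stability.
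\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{The Green's function}
Put $g_y(x)=(4\pi|x-y|)^{-1}$. The next proposition is proved in Appendix \ref{app:A}.

\begin{proposition}\label{prop:green}
We have $G_k=R_k+\frac{\mu}{2\pi}k^2\log k\,J_k$, where the kernels $R_k$ and $J_k$ are symmetric and have the following properties.
\begin{enumerate}[(a)]
\item The map $k\mapsto R_k(\cdot,y)\in L^2(X)$ is entire, locally uniformly in $y\in\R^3$, and $R_0(\cdot,y)=g_y$.
\item For every $n\geq0$,
\[
J_k(x,y)=\sum_{j=0}^nk^{2j}\,Y_j(x,k)^t\,\Gamma_j\,Y_j(y,k)+k^{2n+2}J_k^{>n}(x,y).
\]
The column vectors $Y_j$ and the kernel $J_k^{>n}$ are continuous, and entire in $k$. Their Taylor coefficients at $k=0$ are polynomials in the horizontal variables.
\item The entries of $Y_j(\cdot,0)$ are the $E_{ab}$ and $O_{ab}$ with $a+b=j$. The constant invertible matrix $\Gamma_j$ is given by
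\[
Y_j(x,0)^t\Gamma_jY_j(y,0)=\sum_{a+b=j}\omega_{ab}\big(E_{ab}(x)O_{ba}(y)+O_{ba}(x)E_{ab}(y)\big),
\]
with $\omega_{ab}>0$.
\end{enumerate}
\end{proposition}

\subsection{Harmonic functions and potentials}
For $\xi\in\R^2\setminus0$ put $e_\xi(x)=e^{i\xi\cdot x'+|\xi|x_3}$. For a distribution $F$ supported in $X$ put
\[
NF(s)=\ip F{g_{(s,h)}},\qquad s\in\R^2 .
\]
This function is real analytic. We call $F$ \emph{null} if the conditions of the next lemma hold.

\begin{lemma}\label{lem:null}
The following are equivalent: \textup{(i)} $F=\Delta F'$ with $F'$ supported in $X$; \textup{(ii)} $F$ annihilates all functions harmonic near $X$; \textup{(iii)} $\ip F{e_\xi}=0$ for all $\xi$; \textup{(iv)} $NF=0$. Moreover, if $\partial_3F$ is null, then so is $F$.
\end{lemma}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii). The formula
\[
g_y(x)=(2\pi)^{-2}\int e_\xi(x)e^{-i\xi\cdot y'-|\xi|y_3}\frac{d\xi}{2|\xi|},\qquad x_3<y_3,
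\]
shows that (iii) implies (iv). Under (iv), the potential $\ip F{g_y}$ vanishes for $y_3>h$ by the maximum principle, and hence outside $X$ by analyticity. This gives (i). If $\partial_3F$ is null, then above $X$ the potential of $F$ is independent of $y_3$. It tends to zero at infinity, so (iv) holds.
\end{proof}

\begin{lemma}\label{lem:poly}
Let $f=\Delta^{n+1}F$ with $F$ supported in $X$, and let $u$ be harmonic near $X$. Then $\ip f{Hu}=0$ for all harmonic polynomials $H$ of degree at most $n$. This includes $H\in\Hc_{n-1}$ and $H=E_{ab}$ with $a+b=n$. For $a+b=n$ there are constants $o_{ab}>0$ with
\[
\ip f{O_{ba}u}=o_{ab}\ip F{\partial_3\partial_z^a\partial_{\bar z}^bu}.
\]
\end{lemma}

\begin{proof}
Iterate $\Delta(Hu)=2\nabla H\cdot\nabla u$. This gives $\Delta^{n+1}(Hu)=0$ if $\deg H\leq n$, and $\Delta^{n+1}(O_{ba}u)=2^{n+1}(n+1)!\,O_{ba}(\partial)u$. Now
\[
O_{ba}=\sum_l\frac{x_3(-x_3^2)^l}{(2l+1)!}(4\partial_z\partial_{\bar z})^l(z^b\bar z^a)
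\]
is a combination of the terms $x_3(-x_3^2)^lz^{b-l}\bar z^{a-l}$ with positive coefficients. Substituting $\partial$ for $x$ replaces $z$ by $2\partial_{\bar z}$ and $\bar z$ by $2\partial_z$. It replaces $-x_3^2$ by $-\partial_3^2$, which equals $4\partial_z\partial_{\bar z}$ on harmonic functions.
\end{proof}

Comparing Cauchy data gives one more fact. If $H$ is a harmonic polynomial of degree at most $n$, and $\sum c_{ab}z^a\bar z^b$ is the part of degree $n$ of $H(x',0)$, then
\begin{equation}\label{congr}
H-\sum_{a+b=n}c_{ab}E_{ab}\in\Hc_{n-1}.
\end{equation}

\subsection{Functions on the aperture}
Put $\zeta=s_1+is_2$ and $\partial^{ab}=\partial_\zeta^a\partial_{\bz}^b$. For $p,p'\in\frac12+\mathbb Z$ we read $\zeta^{-p}\bz^{-p'}$ as $|s|^{-1}\zeta^{1/2-p}\bz^{1/2-p'}$. Let $\Sc$ be the space of series in these monomials, with $p,p'\geq\frac12$, that converge absolutely for large $|s|$. It is invariant under translation and differentiation. We have $NF\in\Sc$, because
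\begin{equation}\label{multipole}
g_{(s,h)}(x)=\frac1{4\pi|s|}\Big(1-\frac z\zeta-\frac{\bar z}{\bz}+\frac{|z|^2+(h-x_3)^2}{\zeta\bz}\Big)^{-1/2}.
\end{equation}
For $d\geq1$, let $\Sc_d\subset\Sc$ be the span of the monomials with $p+p'=d$. Its elements are homogeneous of degree $-d$ and have parity $(-1)^{d-1}$.

Let $\Nc$ consist of the real analytic functions on $\R^2$ that, for large $|s|$, have the form $u+|s|^{2l}v$ for some $l$, with $\Delta^lu=0$ and $v\in\Sc$. This space is invariant under multiplication by polynomials and under the substitutions $s\mapsto m\pm s$. The next lemma is proved in Appendix \ref{app:B}.

\begin{lemma}\label{lem:sep}
\begin{enumerate}[(a)]
\item For $v\in L^2(X)$, each Taylor coefficient of $\ip v{R_k(\cdot,(s,h))}$ at $k=0$ belongs to $\Nc$.
\item If an element of $\Nc$ is given for large $|s|$ by an absolutely convergent series $\sum c_{ij}\zeta^{-i}\bz^{-j}$ over integers $i,j\geq1$, then it is zero.
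\end{enumerate}
\end{lemma}

\section{Analysis of the scattering operator}\label{sec:op}

In this section $V\neq\wt V$ are two scenes with the same data. We enlarge $X$ to contain both supports and write
\[
V-\wt V=k^{r'}f_k,\qquad f:=f_0\neq0,
\]
with $r'\geq0$ and $f_k$ holomorphic. Thus
\begin{equation}\label{lead}
V_0-\wt V_0=f\quad\text{or}\quad V_0-\wt V_0=0 .
\end{equation}
We will derive identities for $f$. For $\tau\in\C$ put
\[
G_{k,\tau}=R_k+\tau J_k,\qquad S_{k,\tau}=(1-G_{k,\tau}q)^{-1}.
\]
Objects with a tilde belong to $\wt V$.

\begin{lemma}\label{lem:free}
For small $k>0$, and every $\tau$ for which both inverses exist,
\begin{equation}\label{identity}
\ip{f_kS_{k,\tau}u}{\wt S_{k,\tau}v}=0 .
\end{equation}
For point source data this holds with $u=G_{k,\tau}(\cdot,\gamma_T)$, $v=G_{k,\tau}(\cdot,\gamma_R)$ and $s\in U$. For backscattering data it holds with $u=v=e_{\xi,\beta}$ whenever $\beta^2=\xi\cdot\xi-k^2\ep_g$.
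\end{lemma}

\begin{proof}
The data are meromorphic near $(0,k_*]$, so they agree for all small $k>0$. Fix $s$ or $\eta$ in $U$. Let $\Theta(k,\tau)$ be the difference of the data after $G_k$ has been replaced everywhere by $G_{k,\tau}$. Since $r\geq1$, this function is holomorphic in a fixed neighborhood of $(0,0)$, say $\Theta=\sum a_{ij}k^i\tau^j$. It vanishes for $\tau=\frac\mu{2\pi}k^2\log k$.

Suppose $\Theta\not\equiv0$, and let $l$ be the least value of $i+2j$ with $a_{ij}\neq0$. On the curve just named, $\Theta=k^lP(\log k)+O(k^{l+1/2})$ with $P$ a nonzero polynomial, because $\mu\neq0$. This is a contradiction, so $\Theta\equiv0$ near the origin. For fixed small $k$, the analytic Fredholm theorem shows that $\Theta$ is meromorphic in $\tau\in\C$. Hence it vanishes identically. The resolvent identity and the symmetry of $G_{k,\tau}$ give $\Theta=\ip{(q-\wt q)S_{k,\tau}u}{\wt S_{k,\tau}v}$, which proves \eqref{identity} for the measured waves.

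For plane waves, the left side of \eqref{identity} is entire in $(\xi,\beta)$. The quadric $\beta^2=\xi\cdot\xi-k^2\ep_g$ is a connected complex manifold, and $\xi$ is a local coordinate where $\beta\neq0$. The identity holds on an open set of real $\xi$, so it holds on the whole quadric.
\end{proof}

We now let $\tau\to\infty$ as $k\to0$.

\begin{proposition}\label{prop:limit}
Let $n\geq0$, and let $\ip{V_0u}v$ be nondegenerate on $\Hc_{n-1}$. Put
\[
Y=Y_n(\cdot,0),\qquad D=\int V_0\,Y^\perp(Y^\perp)^t,\qquad M_\ell=\ell(\Gamma_n^{-1}-\ell D)^{-1}.
\]
Fix a small $\ell\neq0$ and set $\tau=\ell k^{-r-2n}$. Then $S_{k,\tau}$ exists for small $k\neq0$. Both $S_{k,\tau}$ and
\[
K_k(y)=k^r\tau\,S_{k,\tau}J_k(\cdot,y)
\]
extend holomorphically to $k=0$, with values
\begin{align}
S^\ell u&=u-\Pi_{n-1}u+(Y^\perp)^tM_\ell\ip{V_0Y^\perp}u,\label{Sl}\\
K^\ell(y)&=H_y+(Y^\perp)^tM_\ell\,Y^\perp(y).\label{Kl}
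\end{align}
Here $H_y\in\Hc_{n-1}$ is independent of $\ell$. The Taylor coefficients of $K_k((s,h))$ at $k=0$ are polynomials in $s$ with values in $L^2(X)$.
\end{proposition}

\begin{proof}
Put $\rho_k=(k^rR_k+\ell k^2J_k^{>n})V$, so that $\rho_0=0$. Consider the following system for a function $v\in L^2(X)$ and vectors $\mathbf b_0,\dots,\mathbf b_n$:
\begin{equation}\label{system}
\begin{aligned}
v-\rho_kv-\sum_{j\leq n}Y_j^t\,\mathbf b_j&=u,\\
\ip{VY_j}v-\ell^{-1}k^{2n-2j}\Gamma_j^{-1}\mathbf b_j&=-\mathbf d_j,\qquad0\leq j\leq n .
\end{aligned}
\end{equation}
For $k\neq0$ we can eliminate the $\mathbf b_j$, and the system becomes
\[
(1-G_{k,\tau}q)v=u+\ell\sum_{j\leq n}k^{2j-2n}Y_j^t\Gamma_j\mathbf d_j .
\]
So $\mathbf d_j=0$ gives $v=S_{k,\tau}u$. The choice $\mathbf d_j=Y_j(y,k)$, $u=\ell k^2J_k^{>n}(\cdot,y)$ gives $v=K_k(y)$.

The system \eqref{system} is holomorphic at $k=0$. There its first equation says that $v=u+H+(Y^\perp)^t\mathbf b_n$ with $H\in\Hc_{n-1}$. By nondegeneracy, the equations with $j<n$ determine $H$, independently of $\ell$ and $\mathbf b_n$. From the equation with $j=n$, subtract the combination of these equations that turns $Y$ into $Y^\perp$. The result is
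\[
\ip{V_0Y^\perp}u+(D-\ell^{-1}\Gamma_n^{-1})\mathbf b_n=-\mathbf d^\perp,
\]
where $\mathbf d^\perp$ is the same combination of the $\mathbf d_j$. For small $\ell$ its unique solution is $\mathbf b_n=M_\ell(\ip{V_0Y^\perp}u+\mathbf d^\perp)$.

Hence \eqref{system} is invertible at $k=0$, its inverse is holomorphic nearby, and \eqref{Sl} and \eqref{Kl} follow. The inverse does not depend on $y$, so the last assertion follows from Proposition \ref{prop:green}(b).
\end{proof}

\begin{proposition}\label{prop:three}
Suppose that the forms of $V_0$ and $\wt V_0$ are both nondegenerate on $\Hc_{n-1}$. This is no restriction if $n=0$. Then the following hold for small $\ell$.
\begin{enumerate}[(a)]
\item For backscattering data, $\ip{fS^\ell e_\xi}{\wt S^\ell e_\xi}=0$ for all $\xi\in\R^2\setminus0$.
\item For point source data, each Taylor coefficient in $\ell$ of
\[
W_\ell(s)=\ip{fK^\ell(\gamma_T)}{\wt S^\ell g_{\gamma_R}}+\ip{fS^\ell g_{\gamma_T}}{\wt K^\ell(\gamma_R)}
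\]
is a polynomial on $\R^2$.
\item For common midpoint data, $Z_\ell(s):=\ip{fS^\ell g_{\gamma_T}}{\wt S^\ell g_{\gamma_R}}=0$ on $\R^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\tau=\ell k^{-r-2n}$ in \eqref{identity}. For (a), let $\beta=(|\xi|^2-k^2\ep_g)^{1/2}$ and let $k\to0$. Then $e_{\xi,\beta}\to e_\xi$.

For point sources we have
\[
S_{k,\tau}G_{k,\tau}(\cdot,y)=S_{k,\tau}R_k(\cdot,y)+k^{-r}K_k(y).
\]
Thus \eqref{identity} reads $Q_0+k^{-r}Q_1+k^{-2r}Q_2=0$ for $s\in U$, where $Q_j$ collects the terms with $j$ factors $K_k$ or $\wt K_k$. Each $Q_j$ is holomorphic at $k=0$, where $Q_0=Z_\ell$ and $Q_1=W_\ell$. The Taylor coefficients of $Q_2$ are polynomials in $s$. Those of $Q_1$ lie in $\Nc$, by Lemma \ref{lem:sep}(a).

The coefficient of $k^{-r}$ shows that $W_\ell$ is a polynomial on $U$, and so on $\R^2$ by analyticity. By \eqref{Sl} and \eqref{Kl}, $W_\ell$ is holomorphic in $\ell$ with values in a fixed finite-dimensional space of functions of $s$. This proves (b).

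In the same way, the coefficient of $k^0$ shows that $Z_\ell\in\Nc$. But $Z_\ell$ is a bounded bilinear form applied to two series of the form \eqref{multipole}. Lemma \ref{lem:sep}(b) therefore gives $Z_\ell=0$.
\end{proof}

The next lemma starts the induction for point sources. Put
\[
\Lc u(s)=Nu(s_T)+Nu(s_R).
\]

\begin{lemma}\label{lem:start}
Consider point source data, and assume \eqref{height}. Suppose that, for $u\in L^\infty(X)$, the equation $\Lc u=0$ implies $\ip u1=\ip u{x_3}=0$. Then $\Lc(Hf)=0$ for all $H\in\Hc_0$.
\end{lemma}

\begin{proof}
Take $n=0$, so that $Y=(1,x_3)^t$. On the aperture, \eqref{Kl} gives
\[
K^\ell=\ell\omega_{00}H_1+\ell^2\omega_{00}^2H_2+O(\ell^3),
\]
where
\[
H_1=h+x_3,\qquad H_2(x)=\int(x_3+y_3)(h+y_3)V_0(y)\,dy .
\]
The coefficient of $\ell$ in $W_\ell$ is $\omega_{00}\Lc(H_1f)$. It is a polynomial that tends to zero at infinity, so it vanishes. By hypothesis $H_1f$ then annihilates $\Hc_0$, and \eqref{lead} gives $\wt H_2=H_2$. Since $S^\ell-1$ and $\wt S^\ell-1$ have range in $\Hc_0$, the coefficient of $\ell^2$ reduces to $\omega_{00}^2\Lc(H_2f)$. This vanishes for the same reason. Finally, \eqref{height} says precisely that $H_1$ and $H_2$ are linearly independent.
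\end{proof}

For the inductive step we introduce, for $a+b=n$,
\[
\theta_{ab}=\omega_{ab}o_{ab}>0,\qquad P_{ab}(s)=E_{ab}^\perp(s,h),\qquad\psi_{ab}=N(V_0E_{ab}^\perp).
\]
Elements of $\Hc_{n-1}$ have degree less than $n$ in $x'$, so $P_{ab}$ is $\zeta^a\bz^b$ plus terms of lower degree.

\begin{lemma}\label{lem:step}
Assume \textup{(G1)}, and let $f=\Delta^{n+1}F$ with $F$ supported in $X$. Put $\phi=N(\partial_3F)$ and $w=\xi_1+i\xi_2$. In the cases \textup{(a)}, \textup{(b)} and \textup{(c)} of Proposition \ref{prop:three} we have, respectively,
\begin{gather}
\ip F{e_\xi}\sum_{a+b=n}\theta_{ab}\,\bar w^aw^b\ip{V_0E_{ab}^\perp}{e_\xi}=0,\label{far}\\
\sum_{a+b=n}\theta_{ab}\big[P_{ab}(s_R)(\partial^{ab}\phi)(s_T)+P_{ab}(s_T)(\partial^{ab}\phi)(s_R)\big]=0,\label{near1}\\
\sum_{a+b=n}\theta_{ab}\big[\psi_{ab}(s_R)(\partial^{ab}\phi)(s_T)+\psi_{ab}(s_T)(\partial^{ab}\phi)(s_R)\big]=0.\label{near2}
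\end{gather}
\end{lemma}

\begin{proof}
By \eqref{lead} and Lemma \ref{lem:poly}, $\ip{V_0H}u=\ip{\wt V_0H}u$ whenever $u$ is harmonic near $X$ and $H$ is a harmonic polynomial of degree at most $n$. So Proposition \ref{prop:three} applies, and $E_{ab}^\perp$ and $\ip{V_0E_{ab}^\perp}u$ are the same for both scenes.

Insert \eqref{Sl} and \eqref{Kl}. By Lemma \ref{lem:poly}, the components in $\Hc_{n-1}$ and along the $E_{ab}$ contribute nothing when paired with $f$. For $u,v$ harmonic near $X$, Proposition \ref{prop:green}(c) then gives
\begin{align*}
\ip{fS^\ell u}{\wt S^\ell v}&=\ip{fu}v+\ell\sum\omega_{ab}\ip{V_0E_{ab}^\perp}u\ip f{O_{ba}v}\\
&\qquad+\ell\sum\omega_{ab}\ip{V_0E_{ab}^\perp}v\ip f{O_{ba}u}+O(\ell^2),\\
\ip{fK^\ell(y)}{\wt S^\ell v}&=\ell\sum\omega_{ab}E_{ab}^\perp(y)\ip f{O_{ba}v}+O(\ell^2).
\end{align*}
The second formula also holds with the scenes exchanged. Lemma \ref{lem:poly} gives
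\begin{align*}
\ip f{O_{ba}e_\xi}&=(i/2)^no_{ab}|\xi|\,\bar w^aw^b\ip F{e_\xi},\\
\ip f{O_{ba}g_{(s,h)}}&=(-1)^{n+1}o_{ab}\,\partial^{ab}\phi(s).
\end{align*}
Now take the coefficient of $\ell$ in Proposition \ref{prop:three}. In case (b), the left side of \eqref{near1} is a polynomial and is $O(|s|^{-1})$, so it is zero.
\end{proof}

To reach a contradiction, it is enough in every case to prove two statements:
\begin{enumerate}[(I)]
\item $f$ is null.
\item If $n\geq0$ and $f=\Delta^{n+1}F$ with $F$ supported in $X$, then $F$ is null.
\end{enumerate}
Indeed, they imply that for every $n$ we have $f=\Delta^nF_n$ with $F_n$ compactly supported. Then $f$ annihilates all polynomials, contrary to $f\neq0$.

\section{Analysis of the common midpoint data}\label{sec:cmp}

\begin{proof}[Proof of Theorem \ref{thm:cmp}]
Suppose that $\wt V$ is neither $V$ nor $V^\sharp$. Enlarge $X$ so that it is invariant under the half-turn. The scene $\wt V^\sharp$ has the same data as $\wt V$, and it also differs from $V$. Put $f'=V_0-\wt V_0^\sharp$.

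By Lemma \ref{lem:choice} below, $f$ or $f'$ is null. If $f$ is not null, replace $\wt V$ by $\wt V^\sharp$. If $f'\neq0$, the new $f$ is $f'$, which is null. If $f'=0$, the two scenes now agree at $k=0$, and Lemma \ref{lem:choice} says that the new $f$ is null. Thus we may assume (I). Proposition \ref{prop:midpoint} below gives (II), and the theorem follows.
\end{proof}

\begin{lemma}\label{lem:choice}
Let $V_0$ be generic, assume \eqref{height}, and let $\wt V\neq V$ have the same common midpoint data as $V$. Then $f$ or $f'=V_0-\wt V_0^\sharp$ is null. If $V_0=\wt V_0$, then $f$ is null.
\end{lemma}

\begin{proof}
Here $\Lc u(s)=N(u+u^\sharp)(m+s)$. So $\Lc u=0$ means that $u+u^\sharp$ is null. Since $1$ and $x_3$ are invariant under the half-turn, Lemma \ref{lem:start} applies. With $Y=(1,x_3)^t$, put
\[
\Phi(s)=N(fY)(m+s),\qquad\Phi'(s)=N(f'Y)(m+s).
\]
Lemma \ref{lem:start} shows that $\Phi$ is odd and that $\int fYY^t=0$. Hence at level $n=0$ both scenes have the same $D$ and $M_\ell$. By \eqref{Sl} and Proposition \ref{prop:three}(c),
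\[
0=Z_\ell=\ip{fg_{\gamma_T}}{g_{\gamma_R}}-\Phi^tM_\ell\Phi' .
\]
We have $M_\ell=\ell\Gamma_0+\ell^2\Gamma_0D\Gamma_0+O(\ell^3)$. Choose $\delta\neq0$ with $\delta^2=\int V_0/\int x_3^2V_0$. Writing $\Phi=(\Phi_0,\Phi_1)^t$, the coefficients of $\ell$ and $\ell^2$ give
\[
\Phi_0\Phi_1'+\Phi_1\Phi_0'=0,\qquad\Phi_0\Phi_0'+\delta^2\Phi_1\Phi_1'=0 .
\]
Thus $(\Phi_0\pm\delta\Phi_1)(\Phi_0'\pm\delta\Phi_1')=0$ for both signs. The factors are real analytic. With $H_\pm=1\pm\delta x_3$, it follows that for each sign one of $H_\pm f$ and $H_\pm f'$ is null.

It remains to show that the same choice works for both signs. Define
\[
\Lambda u=\int(x'-m)H_+H_-u\,dx\in\C^2 .
\]
The components of $(x'-m)H_\mp$ are harmonic. So $\Lambda u=0$ if either $H_+u$ or $H_-u$ is null. Also $\Lambda u^\sharp=-\Lambda u$. Since $\int H_+H_-V_0=0$, condition (G3) gives
\[
\Lambda V_0=\int x'(1-\delta^2x_3^2)V_0\,dx\neq0 .
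\]

If $V_0=\wt V_0$, then $\Lambda f'=2\Lambda V_0\neq0$. Hence $H_+f$ and $H_-f$ are both null, and so is $f$. If $V_0\neq\wt V_0$, then $f=V_0-\wt V_0$ and $\Lambda f+\Lambda f'=2\Lambda V_0\neq0$. If $\Lambda f'\neq0$, then $f$ is null as before. If $\Lambda f\neq0$, then $f'$ is null.
\end{proof}

\begin{proposition}\label{prop:midpoint}
Assume \textup{(G1)} and \textup{(G2)}. Then \textup{(II)} holds for common midpoint data whenever $m$ lies outside a countable union of proper algebraic sets, which depends only on $V_0$, $h$ and $\ep_g$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:null} we must show that $\phi=N(\partial_3F)$ vanishes. Put $\varphi(s)=\phi(m+s)$ and
\[
\Ac=\sum_{a+b=n}\theta_{ab}P_{ab}(m-s)\,\partial^{ab},\qquad\Bc=\sum_{a+b=n}\theta_{ab}\psi_{ab}(m-s)\,\partial^{ab}.
\]
Equations \eqref{near1} and \eqref{near2} say that $\Ac\varphi$ and $\Bc\varphi$ are odd. Expanding the coefficients in homogeneous terms at infinity gives
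\begin{align*}
\Ac&=\Ac_0+\big(\Ac_1-[m\cdot\nabla,\Ac_0]\big)+\cdots,\\
\Bc&=\Bc_0+\big(\Bc_1-[m\cdot\nabla,\Bc_0]\big)+\cdots,
\end{align*}
where $\Ac_0,\Ac_1,\Bc_0,\Bc_1$ are independent of $m$.

We first compute the leading terms. With $(p)_a=p(p+1)\cdots(p+a-1)$, we have $\Ac_0=(-1)^n\sum\theta_{ab}\zeta^a\bz^b\partial^{ab}$ and
\begin{equation}\label{eigen}
\Ac_0\,\zeta^{-p}\bz^{-p'}=A(p,p')\,\zeta^{-p}\bz^{-p'},\qquad A(p,p')=\sum_{a+b=n}\theta_{ab}(p)_a(p')_b .
\end{equation}
For $p,p'>0$, the number $A(p,p')$ is positive and nondecreasing in $p'$.

The term of degree $-j-1$ in \eqref{multipole} is a harmonic polynomial of degree $j$ in $x$. By \eqref{congr}, the expansion of $\psi_{ab}$ therefore begins with
\[
\frac1{4\pi}\sum_{a'+b'=n}\frac{(\frac12)_{a'}(\frac12)_{b'}}{a'!\,b'!}\ip{V_0E_{ab}^\perp}{E_{a'b'}}\,\zeta^{-a'-1/2}\bz^{-b'-1/2}.
\]
In $\Bc_0$, the power of $\zeta^{-1}$ is raised most by the term with $a=a'=n$. Thus
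\begin{equation}\label{top}
\Bc_0\,\zeta^{-p}\bz^{-p'}=C\,(p)_n\,\zeta^{-p-2n-1/2}\bz^{-p'-1/2}+\text{lower powers of }\zeta^{-1},
\end{equation}
and $C\neq0$ by (G2). The operators $\Ac_0$ and $\Bc_0$ preserve parity. The next terms in $\Ac$ and $\Bc$ reverse it.

Suppose $\varphi\neq0$. Since $\varphi$ is analytic on $\R^2$, its series at infinity is nonzero. Write $\varphi=\varphi_0+\varphi_1+\cdots$, with $0\neq\varphi_0\in\Sc_d$ and $\varphi_1\in\Sc_{d+1}$. By \eqref{eigen}, $\Ac_0\varphi_0\neq0$. It is the leading term of an odd function, so $\varphi_0$ is odd. The next homogeneous terms of $\Ac\varphi$ and $\Bc\varphi$ are then even, and must vanish:
\begin{equation}\label{pair}
\begin{aligned}
\Ac_0\varphi_1+\Ac_1\varphi_0-[m\cdot\nabla,\Ac_0]\varphi_0&=0,\\
\Bc_0\varphi_1+\Bc_1\varphi_0-[m\cdot\nabla,\Bc_0]\varphi_0&=0 .
\end{aligned}
\end{equation}
This is a finite linear system on $\Sc_d\times\Sc_{d+1}$, with coefficients affine in $m$. We claim that it has only the zero solution for some complex $m$. If so, one of its maximal minors is a nonzero polynomial in $m$. Removing the real zeros of these polynomials, for all $n$ and $d$, proves the proposition.

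To prove the claim, choose $m$ so that $m\cdot\nabla=t\partial_{\bz}$, replace $\varphi_0$ by $\varphi_0/t$, and let $t\to\infty$. Injectivity is an open condition, so it suffices to treat the limiting system. With $\chi=\varphi_1+\partial_{\bz}\varphi_0\in\Sc_{d+1}$, that system is
\[
\Ac_0\chi=\partial_{\bz}\Ac_0\varphi_0,\qquad\Bc_0\chi=\partial_{\bz}\Bc_0\varphi_0 .
\]
Write $\varphi_0=\sum c_p\zeta^{-p}\bz^{-p'}$, where $p'=d-p$. The first equation gives
\[
\chi=-\sum c_p\,\frac{p'A(p,p')}{A(p,p'+1)}\,\zeta^{-p}\bz^{-p'-1}.
\]
If $\varphi_0\neq0$, take the largest $p$ with $c_p\neq0$. Compare the coefficients of $\zeta^{-p-2n-1/2}\bz^{-p'-3/2}$ in the second equation. By \eqref{top},
\[
\frac{p'A(p,p')}{A(p,p'+1)}=p'+\frac12 .
\]
The left side is at most $p'$, which is a contradiction. So $\varphi_0=0$, and then $\varphi_1=0$.
\end{proof}

\begin{remark}
The identities coming from $W_\ell$ only say that certain functions are odd, as in the linearized problem. The ambiguity is resolved by $Z_\ell$, which contains products of a potential of $f$ and a potential of the scene. At level $0$ these products force one choice between the scene and its half-turn. Proposition \ref{prop:midpoint} shows that no further choice arises.
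\end{remark}

\section{Analysis of the other geometries}\label{sec:other}

\begin{proof}[Proof of Theorem \ref{thm:other}]
Suppose $\wt V\neq V$. We verify (I) and (II).

Consider (a). Proposition \ref{prop:three}(a), with $n=0$ and $\ell\to0$, gives $\ip f{e_{2\xi}}=0$. This is (I). For (II), the two factors in \eqref{far} are real analytic on the connected set $\R^2\setminus0$. By Lemma \ref{lem:null}, it suffices to show that the second factor is not identically zero.

Expand $e_\xi$ in its Taylor series in $x$ and use \eqref{congr}. As $\xi\to0$, the second factor equals
\[
(i/2)^n\sum_{a+b=n}\ \sum_{a'+b'=n}\frac{\theta_{ab}}{a'!\,b'!}\ip{V_0E_{ab}^\perp}{E_{a'b'}}\,\bar w^{a+a'}w^{b+b'}+O(|\xi|^{2n+1}).
\]
If $V_0$ is generic, the coefficient of $\bar w^{2n}$ is nonzero by (G2). If $V_0$ is definite, we use the coefficient of $\bar w^nw^n$, which comes from $E_{a'b'}=E_{ba}=\overline{E_{ab}}$. Since $\Hc_{n-1}$ is closed under conjugation, this coefficient is
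\[
(i/2)^n\sum_{a+b=n}\frac{\theta_{ab}}{a!\,b!}\int V_0\,|E_{ab}^\perp|^2\,dx\neq0 .
\]
This proves (a).

Consider (b) and (c). Lemma \ref{lem:aperture} below, with $n=0$, shows that $\Lc u=0$ only if $u$ is null. Lemma \ref{lem:start} then gives (I). For general $n$, the same lemma and \eqref{near1} show that $\partial_3F$ is null. This gives (II), by Lemma \ref{lem:null}.
\end{proof}

\begin{lemma}\label{lem:aperture}
Let the geometry be \eqref{bis}, or \eqref{cmp} with $X\subset\{x_1>m_1\}$. If $u$ is a distribution supported in $X$ and $\phi=Nu$ satisfies \eqref{near1}, then $\phi=0$.
\end{lemma}

\begin{proof}
Suppose $\phi\neq0$, and let $\phi_0\in\Sc_d$ be its leading term at infinity. By \eqref{eigen}, $\chi=\Ac_0\phi_0$ is a nonzero element of $\Sc_d$.

In the geometry \eqref{bis}, the leading term of \eqref{near1} gives
\[
\alpha^n\chi(s)+\alpha^{-n}\chi(\alpha s)=0 .
\]
We have $\chi(\alpha s)=\pm|\alpha|^{-d}\chi(s)$, with the plus sign if $\alpha>0$. Since $d\geq1$, the equation forces $\alpha=-1$, which was excluded.

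In the geometry \eqref{cmp}, the function $v=\Ac[\phi(m+\cdot)]$ is odd and has leading term $\chi$. Choose $c>0$ such that $x_1-m_1\geq2c$ near $X$, and fix a real $s_2$. For complex $s_1$ with $\operatorname{Re}s_1<c$, the number
\[
(m_1+s_1-x_1)^2+(m_2+s_2-x_2)^2+(h-x_3)^2
\]
avoids $(-\infty,0]$ and has modulus at least $c^2$. Hence $v(\cdot,s_2)$ extends holomorphically, with polynomial growth, to $\operatorname{Re}s_1<c$. Since $v$ is odd, it extends in the same way to $\operatorname{Re}s_1>-c$. It is therefore a polynomial in $s_1$. It tends to zero on the real axis, so $v=0$. This contradicts $\chi\neq0$.
\end{proof}

\appendix

\section{}\label{app:A}

We prove Proposition \ref{prop:green}. By analytic continuation it is enough to establish the decomposition for $k=i\kappa$, $\kappa>0$. Put $\lambda=|\xi|^2$, $\beta_+=(\lambda-k^2)^{1/2}$ and $\beta_-=(\lambda-\ep_gk^2)^{1/2}$. The Fourier transform in $x'$ gives Sommerfeld's representation
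\begin{equation}\label{somm}
\begin{gathered}
G_k(x,y)=\frac1{4\pi^2}\int e^{i\xi\cdot(x'-y')}\,\widehat G\,d\xi,\\
\widehat G=\frac{(c_0-\beta_+c_1)(x_>)\,(c_0+\beta_-c_1)(x_<)}{\beta_++\beta_-}.
\end{gathered}
\end{equation}
Here $x_>=\max(x_3,y_3)$ and $x_<=\min(x_3,y_3)$. The two factors in the numerator are the solutions of \eqref{ode} that decay upward and downward, and the denominator is their Wronskian.

\subsection{The logarithmic term}
Split \eqref{somm} at $|\xi|=L$. Let $Q$ be the Fourier multiplier on $\R^3$ with symbol $1_{|\xi|>L}/(|\xi|^2+\xi_3^2)$. Its norm is at most $L^{-2}$, and its convolution kernel is in $L^2(\R^3)$. The part of $G_k$ with $|\xi|>L$ is $(1-k^2Q\ep_0)^{-1}Q$. It is thus holomorphic, in the sense of (a), on the disc $|k|^2\max(1,\ep_g)<L^2$.

In the remaining part, substitute $t=\beta_++\beta_-$ and put $v=\mu k^2/t$. Then
\[
\beta_\pm=\frac{t\pm v}2,\qquad|\xi|\,d|\xi|=\beta_+\beta_-\frac{dt}t .
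\]
Let $B(\lambda)$ be the mean of $e^{i\xi\cdot(x'-y')}$ over $|\xi|^2=\lambda$; it is entire in $\lambda$. The part with $|\xi|<L$ equals $\frac1{2\pi}\int_{t_0}^{t_1}\Omega\,dt$, where
\[
\Omega=B(\lambda)\,(c_0-\beta_+c_1)(x_>)\,(c_0+\beta_-c_1)(x_<)\,\frac{\beta_+\beta_-}{t^2}.
\]
The endpoints are $t_0=-ik(1+\sqrt{\ep_g})$ and $t_1=(L^2-k^2)^{1/2}+(L^2-\ep_gk^2)^{1/2}$. On the disc, $t_1$ is holomorphic and has positive real part.

Since $k^2=tv/\mu$ and $\lambda=\beta_+^2+k^2$, the function $\Omega$ is $1-v^2/t^2$ times an entire function of $(t,v)$, uniformly for bounded $x,y$. Write $\Omega=\sum a_{lj}t^lv^j$, where $j\geq0$ and $l+j\geq0$, and integrate term by term. If $l-j\neq-1$, the upper endpoint gives a holomorphic function of $k$, and the lower one gives a multiple of $k^{l+j+1}$. If $l-j=-1$, then $j\geq1$ and the integral is $a_{lj}(\mu k^2)^j(\log t_1-\log t_0)$. The series converge locally uniformly, because the coefficients decay faster than any geometric sequence. Hence
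\[
G_k=R_k-\frac{\log k}{2\pi}\operatorname*{Res}_{t=0}\Omega,
\]
with $R_k$ holomorphic on the disc. The residue, taken at fixed $k$, does not depend on $L$. So $R_k$ is entire. Letting $\kappa\to0$ in \eqref{somm} gives $R_0(\cdot,y)=g_y$. This proves (a).

The residue is the constant Laurent coefficient of $t\Omega$. That coefficient is unchanged by the substitutions $t\mapsto\pm\mu k^2/t$. They fix $\lambda$, and each reverses the sign of one of $\beta_+,\beta_-$. We insert $1/t=(\beta_+-\beta_-)/(\mu k^2)$ and keep the part of $t\Omega$ that is even in both $\beta_+$ and $\beta_-$. It is
\[
\frac{\beta_+^2\beta_-^2}{\mu k^2}\,B(\lambda)\big(c_0(x_3)c_1(y_3)+c_1(x_3)c_0(y_3)\big).
\]
On the circle $t=k\sqrt\mu\,e^{i\vartheta}$ we have $\beta_+^2\beta_-^2=-\mu^2k^4\cos^2\vartheta\sin^2\vartheta$ and $\lambda=k^2(1+\mu\cos^2\vartheta)$. Taking the mean, we find that the residue is $-\mu k^2J_k$, where
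\begin{equation}\label{J}
J_k(x,y)=\int e^{ik\eta\cdot(x'-y')}\big(c_0(x_3)c_1(y_3)+c_1(x_3)c_0(y_3)\big)\,d\nu(\eta).
\end{equation}
Here $c_0,c_1$ are evaluated at $\lambda=k^2|\eta|^2$. The measure $\nu$ is the image of $(2\pi)^{-2}\cos^2\vartheta\sin^2\vartheta\,d\vartheta\,d\vartheta'$ under
\[
\eta=(1+\mu\cos^2\vartheta)^{1/2}(\cos\vartheta',\sin\vartheta').
\]
It is positive and rotation invariant, and its support is the annulus with radii $1$ and $\sqrt{\ep_g}$. The kernel $J_k$ is symmetric, and hence so is $R_k$.

\subsection{The expansion of $J_k$}
Let $\pi_{ab}$ be $(\eta_1+i\eta_2)^a(\eta_1-i\eta_2)^b$ minus its projection in $L^2(\nu)$ onto the polynomials of lower degree. By rotation invariance, the $\pi_{ab}$ form an orthogonal basis of $L^2(\nu)$. Also $\overline{\pi_{ab}}=\pi_{ba}$, and $\pi_{ab}$ has parity $(-1)^{a+b}$. Put $\nu_{ab}=\|\pi_{ab}\|^2>0$. For $a+b=j$ define
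\[
E_{ab}(x,k)=\frac{a!\,b!}{\nu_{ab}}\Big(\frac2{ik}\Big)^j\int e^{ik\eta\cdot x'}c_0(x_3)\,\pi_{ab}(\eta)\,d\nu(\eta).
\]
Define $O_{ab}(x,k)$ in the same way with $c_1$. These are the entries of $Y_j(x,k)$.

The coefficient of $k^l$ in $e^{ik\eta\cdot x'}c_0$ or $e^{ik\eta\cdot x'}c_1$ is a polynomial of degree at most $l$ in $\eta$, and also in $x'$. So $E_{ab}(x,k)$ and $O_{ab}(x,k)$ are entire in $k$, with Taylor coefficients polynomial in $x'$. They solve $(\Delta+k^2\ep_0)u=0$, and are therefore harmonic at $k=0$. The binomial formula gives
\[
\int\frac{(\eta\cdot x')^j}{j!}\,\pi_{ab}\,d\nu=\frac{\nu_{ab}}{2^ja!\,b!}\,z^a\bar z^b .
\]
Thus at $k=0$ their Cauchy data are those of $E_{ab}$ and $O_{ab}$.

For real $k$, Parseval's formula turns \eqref{J} into
\[
J_k(x,y)=\sum_{a,b}k^{2(a+b)}\omega_{ab}\big(E_{ab}(x,k)O_{ba}(y,k)+O_{ba}(x,k)E_{ab}(y,k)\big),
\]
where $\omega_{ab}=4^{-a-b}\nu_{ab}/(a!\,b!)^2$. The functions $e^{ik\eta\cdot x'}c_0$ and $e^{ik\eta\cdot x'}c_1$ are within $O(k^{n+1})$ of polynomials of degree at most $n$ in $\eta$. By the Cauchy--Schwarz inequality, the terms with $a+b>n$ add up to $O(k^{2n+2})$. Their sum is $J_k$ minus finitely many terms. It is therefore entire and divisible by $k^{2n+2}$, with Taylor coefficients polynomial in $x',y'$. This proves (b) and (c).

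\section{}\label{app:B}

We prove Lemma \ref{lem:sep}. Let $x\in X$ and $y=(s,h)$. In \eqref{somm} we then have
\[
\widehat G=\begin{cases}
\dfrac{e^{-\beta_+h+\beta_-x_3}}{\beta_++\beta_-},&x_3\leq0,\\[2ex]
\dfrac{e^{-\beta_+(h-x_3)}}{2\beta_+}+\dfrac{\beta_+-\beta_-}{\beta_++\beta_-}\,\dfrac{e^{-\beta_+(h+x_3)}}{2\beta_+},&x_3\geq0 .
\end{cases}
\]
The $\beta_\pm$ are homogeneous of degree one in $(\xi,\kappa)$ and satisfy $\beta_\pm\geq|\xi|$. So for some $c>0$,
\[
|\partial_\kappa^j\widehat G|\leq C_j|\xi|^{-1-j}e^{-c|\xi|},\qquad0\leq\kappa\leq1,\quad x\in X.
\]
At $\kappa=0$ this derivative is a finite sum of terms $a(x_3)|\xi|^{-l}e^{-|\xi|d}$. Here $a$ is bounded, $l\leq j+1$ is an integer, and $d$ is $h-x_3$ or $h+|x_3|$.

Fix $j$ and take an integer $L$ large. The operator $\Delta_s^L$ multiplies the integrand in \eqref{somm} by $(-|\xi|^2)^L$. Hence $\Delta_s^LG_{i\kappa}$ is $C^{j+1}$ on $0\leq\kappa\leq1$, and we may differentiate under the integral sign. The inverse Fourier transform of $e^{-|\xi|d}/|\xi|$ is $(2\pi)^{-1}(|s-x'|^2+d^2)^{-1/2}$. So the coefficient of $\kappa^j$ in $\Delta_s^LG_{i\kappa}$ is a finite sum of terms
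\[
a(x_3)\,\partial_d^{\,l'}\big(|s-x'|^2+d^2\big)^{-1/2}.
\]
These are analytic in $s$ and lie in $\Sc$, uniformly in $x\in X$.

For large $L$, the operator $\Delta_s^L$ annihilates the Taylor coefficients of $J_k$ up to order $j$, since they are polynomials in $s$. Let $u(s)$ be the coefficient of $k^j$ in $\ip v{R_k(\cdot,(s,h))}$. We compare the two expansions of $\Delta_s^LG_{i\kappa}$ as distributions in $s$. It follows that $\Delta^Lu$ is real analytic and lies in $\Sc$. By elliptic regularity $u$ is real analytic. Moreover,
\begin{equation}\label{lap}
\Delta\,\zeta^{-p}\bz^{-p'}=4pp'\,\zeta^{-p-1}\bz^{-p'-1},
\end{equation}
and $|4pp'|\geq1$ for $p,p'\in\frac12+\mathbb Z$. We can therefore solve $\Delta^Lu_1=\Delta^Lu$ near infinity term by term, with $u_1\in|s|^{2L}\Sc$. Thus $u\in\Nc$, which proves (a).

For (b), apply a large power of $\Delta$. By the definition of $\Nc$, the result is a series with exponents in $\frac12+\mathbb Z$. By hypothesis it is also a series with integer exponents. Distinct monomials differ in homogeneity or in angular frequency, so both series vanish. Formula \eqref{lap} also holds for integer exponents, and shows that $\Delta$ is injective on series with $i,j\geq1$. Hence the function vanishes near infinity, and by analyticity it vanishes everywhere.

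\end{document}
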